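\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathbb T}
\newcommand{\OO}{\mathcal O}
\newcommand{\ini}{\operatorname{in}}

\title{Endpoint multilinear Kakeya and Kakeya--Brascamp--Lieb inequalities over non-Archimedean local fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper proves the affine-invariant endpoint multilinear Kakeya inequality, and the endpoint Kakeya--Brascamp--Lieb inequality for algebraic varieties, over every non-Archimedean local field. The constants are explicit and do not depend on the field. The central step is a non-Archimedean version of Gressman's formulation of Guth's visibility lemma: every weight is the volume density of a field of ultrametric norms in which all varieties have volume controlled by their degree. An extremal problem for lattices of polynomials replaces the topology used in the real case. Applications include a multilinear Kakeya inequality modulo an arbitrary integer and a global Brascamp--Lieb inequality for polynomial maps.
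\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Background and main results}

The multilinear Kakeya inequality of Bennett, Carbery, and Tao \cite{BCT} bounds the overlap of $n$ transversal families of tubes in $\R^n$. Guth \cite{Gu10} proved its endpoint case by a polynomial method that rests on algebraic topology. In the affine-invariant form of that result, each $n$-tuple of tubes is weighted by the determinant of its directions \cite{BG,CV}. Zhang \cite{Zh18} and Zorin-Kranich \cite{ZK} extended the endpoint theory to varieties and general Brascamp--Lieb exponents, and their work led to global inequalities for algebraic maps and Radon-like transforms \cite{Du,Gr}. A parallel theory, valid over any field, counts exact intersections. It includes Zhang's multijoints theorem \cite{Zh20}, the sharp joints theorem of Yu and Zhao \cite{YZ}, and the theorem of Tidor, Yu, and Zhao on joints of varieties \cite{TYZ}.

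Fields such as $\Q_p$ and $\F_q((t))$ combine both settings: they have infinitely many scales, with a finite-field geometry at each one. Kakeya problems over such fields and their finite quotient rings were put forward in \cite{EOT,HW}, and the Kakeya set conjecture there is now a theorem \cite{Ar,Sa,Dh}. Johnsrude \cite{Jo} recently proved a local nonlinear Brascamp--Lieb inequality over these fields. To our knowledge, however, the counterpart of Guth's affine-invariant inequality has remained open, even for a single field with a constant allowed to depend on it.

Ham sandwich arguments are unavailable over a totally disconnected field, and induction on scales in the style of \cite{Gu15} gives only partial results. If all the determinants are units, one may split the directions into residue classes and iterate the Loomis--Whitney inequality, which costs a power of the order of the residue field. One may instead iterate the multijoints theorem, which costs a constant at every scale. Neither argument captures the weight of nearly dependent directions. This paper proves the full inequality with neither loss.

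Throughout, $n\ge2$ and $K$ is a non-Archimedean local field with ring of integers $\OO$, uniformizer $\varpi$, and residue field $\F$ of order $q$ and characteristic $p$. The absolute value satisfies $|\varpi|=1/q$. The space $K^n$ carries the norm $\|v\|:=\max_i|v^i|$ and the Haar measure with $|\OO^n|=1$. A \emph{unit ball} is a coset of $\OO^n$. A \emph{tube} is a set $T=z_T+Kv_T+\OO^n$ with $\|v_T\|=1$, and the line $z_T+Kv_T$ is its \emph{axis}.

\begin{theorem}\label{thm1}
For any finite families $\T_1,\ldots,\T_n$ of tubes in $K^n$, with repetitions allowed,
\begin{equation}\label{kakeya}
\int_{K^n}\Bigg(\sum_{\substack{T_1\in\T_1,\ldots,T_n\in\T_n\\ x\in T_1\cap\cdots\cap T_n}}|\det(v_{T_1},\ldots,v_{T_n})|\Bigg)^{\frac1{n-1}}dx\le\Bigg(n!\prod_{j=1}^n\#\T_j\Bigg)^{\frac1{n-1}}.
\end{equation}
For a single finite family $\T$,
\begin{equation}\label{joints}
\int_{K^n}\Bigg(\max_{\substack{T_1,\ldots,T_n\in\T\\ x\in T_1\cap\cdots\cap T_n}}|\det(v_{T_1},\ldots,v_{T_n})|\Bigg)^{\frac1{n-1}}dx\le\Big(\frac{n!}{n^n}(\#\T)^n\Big)^{\frac1{n-1}},
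\end{equation}
where an empty maximum is zero. No constant smaller than $n!/n^n$ makes \eqref{joints} true for all $K$.
\end{theorem}

Inside $\varpi^{-1}\OO^n$, tubes correspond to lines in $\F^n$. That one-scale case of Theorem \ref{thm1} is the finite-field case of the multijoints theorem and of the sharp joints theorem. The content of Theorem \ref{thm1} is that the same constants work across arbitrarily many scales.

The second result concerns varieties. A \emph{norm} on $K^n$ will always be a real-valued ultrametric norm $N$ with $N(\lambda v)=|\lambda|N(v)$. It induces a norm on $\bigwedge^kK^n$, also written $N$, namely the largest one with $N(v_1\wedge\cdots\wedge v_k)\le\prod_iN(v_i)$. For a subspace $W$ with basis $w_1,\ldots,w_k$, set
\[ J_N(W):=\frac{N(w_1\wedge\cdots\wedge w_k)}{\|w_1\wedge\cdots\wedge w_k\|},\qquad \det N:=J_N(K^n). \]
A \emph{variety} of dimension $k$ is a reduced closed subscheme $Z$ of affine $n$-space over $K$ of pure dimension $k$. Integrals over $Z$ are taken over its smooth $K$-points, with respect to the measure $\sigma$ given in a local parametrization $\Phi$ by $\|\partial_1\Phi\wedge\cdots\wedge\partial_k\Phi\|\,du$. A \emph{cycle} of dimension $k$ is a finite formal sum of such varieties with positive real coefficients; degrees and integrals extend linearly. Put
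\[ A_k:=\frac{n^k\,(n!)^{k/n}}{k!}. \]

\begin{theorem}\label{thm2}
For $j=1,\ldots,m$, let $Z_j$ be a cycle of dimension $k_j\in\{1,\ldots,n-1\}$, and let $r_j>0$ satisfy $\sum_jr_j(n-k_j)=n$. Then
\begin{equation}\label{kbl}
\sum_B\ \inf_{\det N=1}\ \prod_{j=1}^m\Big(\int_{Z_j\cap B}J_N(T_zZ_j)\,d\sigma(z)\Big)^{r_j}\le\prod_{j=1}^m(A_{k_j}\deg Z_j)^{r_j},
\end{equation}
where the sum is over all unit balls.
\end{theorem}

To see the Brascamp--Lieb constant in \eqref{kbl}, let $r:=\sum_jr_j$ and, for subspaces $W_j$ of dimension $k_j$, define
\begin{equation}\label{beta}
\beta(W_1,\ldots,W_m):=\inf_L|L|^{r-1}\prod_{j=1}^m|W_j\cap L|^{-r_j},
\end{equation}
the infimum being over lattices $L\subset K^n$. Testing on lattices shows that $\beta\ge1/\mathrm{BL}$, where $\mathrm{BL}$ is the Brascamp--Lieb constant of the maps $K^n\to K^n/W_j$ with exponents $r_j$. (Equality holds when $\mathrm{BL}$ is finite \cite{Jo}, but this is not needed.) When every $r_j$ equals $1/\tau$, it will be shown that \eqref{kbl} implies
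\begin{equation}\label{zhangform}
\sum_B\Big(\int_{\prod_j(Z_j\cap B)}\beta(T_{z_1}Z_1,\ldots,T_{z_m}Z_m)^\tau\,d\sigma^{\otimes m}\Big)^{\frac1\tau}\le\prod_{j=1}^m(A_{k_j}\deg Z_j)^{\frac1\tau},
\end{equation}
which is the counterpart of \cite[Theorem 8.1]{Zh18}.

The guiding idea comes from Gressman \cite[Lemma 1]{Gr}. He recast Guth's visibility lemma so that it no longer mentions an auxiliary hypersurface: for each weight on $\R^n$ there is a field of frames of determinant one in which every variety has controlled weighted volume. Inequalities such as \eqref{kbl} then follow from H\"older's inequality, as in \cite[Theorem 3]{Gr}. This statement makes sense over $K$ although its proof does not, and Lemma \ref{vis} below establishes it, with norms in place of frames. Its proof uses the fact that translation by $\OO^n$ preserves every unit ball. Consequently, a space of polynomials defined by size conditions on unit balls reduces, on each ball, to a translation-invariant space of $\F$-valued functions. The dimensions of these spaces and of their restrictions take the place of visibility.

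Several other earlier ideas enter. The exponents $h_B$ in the proof of Proposition \ref{global} are a metric version of the handicaps of \cite{YZ,TYZ}. Arsovski \cite{Ar} had already used a polynomial method over discrete valuation rings. The flag in the proof of Proposition \ref{local} is modeled on the Harder--Narasimhan filtration, and the two inequalities of the appendix imitate the classical comparisons of the volume of a convex body with a section and a complementary projection. The dual form of Theorem \ref{thm1} follows the pattern of \cite{Gu10,CV,CT}.

\subsection{Notation}

A \emph{lattice} is a compact open $\OO$-submodule $L$ of a finite-dimensional $K$-vector space. Its norm is $N_L(v):=\inf\{|\lambda|:v\in\lambda L\}$, and $J_L:=J_{N_L}$. Haar measure on a subspace $W\subset K^n$ is normalized by $|W\cap\OO^n|=1$. Once a lattice $L\subset K^n$ is fixed, $\overline W$ denotes the image of $W\cap L$ in $L/\varpi L$; it is an $\F$-subspace of dimension $\dim W$.

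If $G$ and $G'$ are subspaces of an $\F$-algebra, $GG'$ is the span of their products and $G^s$ is the $s$-fold product. If $G$ consists of functions, $G|_S$ is the space of their restrictions to $S$. A space of functions on a coset of a lattice $L$ is \emph{invariant} if it is preserved by all translations by elements of $L$.

\subsection{Plan of the paper}

Section \ref{sec2} collects facts about norms and proves Lemma \ref{vis}. Section \ref{sec3} proves the inequalities of Theorems \ref{thm1} and \ref{thm2}. The first of these theorems needs only Proposition \ref{global} from Section \ref{sec2}, so a reader interested in tubes may skip the rest of that section. Section \ref{sec4} contains applications, and Section \ref{sec5} gives examples concerning the constants. The appendix proves two facts about truncated polynomial algebras.

\section{Norms and visibility}\label{sec2}
\subsection{Preliminary computations with norms}

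A basis $(e_i)$ is \emph{orthogonal} for $N$ if $N(\sum x^ie_i)=\max|x^i|N(e_i)$. Any two norms have a common orthogonal basis, and an orthogonal basis of a subspace extends to one of the whole space \cite[Chapter II, \S1]{We}. The wedge products $e_I$ of an orthogonal basis are orthogonal in $\bigwedge^kK^n$, with $N(e_I)=\prod_{i\in I}N(e_i)$. It follows that
\begin{equation}\label{basic}
J_{\lambda N}(W)=\lambda^{\dim W}J_N(W)\quad(\lambda>0),\qquad J_L(W)=|W\cap L|^{-1},
\end{equation}
and that $J_N(W)$ is monotone in $N$.

\begin{proposition}\label{norms}
\begin{enumerate}
\item[(a)] For norms $N_0,N_1$ and $t\in[0,1]$, there is a norm $N_t$ with $J_{N_t}(W)\le J_{N_0}(W)^{1-t}J_{N_1}(W)^t$ for every $W$, with equality for $W=K^n$.
\item[(b)] If $L_s:=\{v:N(v)\le q^s\}$, then $\log J_N(W)=\int_0^1\log J_{L_s}(W)\,ds$.
\item[(c)] For $\mu,C>0$, the norms with $\det N=\mu$ and $J_N\le C$ on the coordinate axes form a compact set under uniform convergence on $\{\|v\|=1\}$. On this set each $J_N(W)$ is a continuous function of $N$.
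\end{enumerate}
\end{proposition}

\begin{proof}
For (a), take a common orthogonal basis $(e_i)$ and let it be orthogonal for $N_t$, with $N_t(e_i):=N_0(e_i)^{1-t}N_1(e_i)^t$. For each $\xi=\sum c_Ie_I$, the quantity $\log N_t(\xi)$ is a maximum of affine functions of $t$. There is only one such function in top degree.

For (b), note that $\log_qN_{L_s}(v)=\lceil\log_qN(v)-s\rceil$. An $N$-orthogonal basis of $W$ is therefore $N_{L_s}$-orthogonal, and $\int_0^1\lceil\alpha-s\rceil\,ds=\alpha$ for all real $\alpha$.

For (c), the norms in question satisfy $N\le C\|\cdot\|$. Completing a unit vector $v$ to a basis of $\OO^n$ gives $\mu\le N(v)C^{n-1}$. Thus these norms are uniformly comparable to $\|\cdot\|$. Continuity follows from \eqref{basic} and monotonicity, and compactness from the Arzel\`a--Ascoli theorem.
\end{proof}

\subsection{Visibility over $K$ and Lemma \ref{vis}}

\begin{lemma}\label{vis}
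Let $\psi\ge0$ be a compactly supported function on $K^n$ which is constant on the cosets of $\varpi^e\OO^n$, and let $X:=\{\psi>0\}$. There are norms $N_x$ for $x\in X$, constant on the same cosets, such that $\det N_x=\psi(x)$ and
\begin{equation}\label{viseq}
\int_{Z\cap X}J_{N_x}(T_xZ)\,d\sigma(x)\le A_k\deg Z\,\Big(\int\psi\Big)^{k/n}
\end{equation}
for every variety $Z$ of dimension $k\in\{1,\ldots,n-1\}$.
\end{lemma}

The norms are allowed to take arbitrary real values. Rounding them to lattice norms could cost a power of $q$.

One more definition is needed. For a lattice $L$ and a subspace $W$, a \emph{tile of type $(L,W)$} is a set
\[ a+\{w+\varphi(w):w\in W\cap L\}, \]
where $a\in K^n$, $\varphi(0)=0$, and $N_L(\varphi(w)-\varphi(w'))\le q^{-1}N_L(w-w')$. Such a tile is a compact subset of $a+L$. The lemma will be deduced from the next two propositions, whose proofs close the section.

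\begin{proposition}\label{global}
Let $\mathcal B$ be a finite set of unit balls, and let $\psi_B>0$ satisfy $\sum_{B\in\mathcal B}\psi_B=1$. For every integer $D\ge1$ and every $B\in\mathcal B$ there is a finite-dimensional invariant space $G_{B,D}$ of locally constant functions $B\to\F$ with
\begin{equation}\label{big}
\dim G_{B,D}\ge\psi_BD^n/n!
\end{equation}
and with the following property. If $Z$ is a variety of dimension $k$ and $S_i\subset Z(K)\cap B_i$ are finitely many disjoint compact sets, where $B_i\in\mathcal B$, then for each $s\ge1$,
\begin{equation}\label{small}
\limsup_{D\to\infty}D^{-k}\sum_i\dim\big(G_{B_i,D}^s|_{S_i}\big)\le\frac{s^k}{k!}\deg Z.
\end{equation}
\end{proposition}

\begin{proposition}\label{local}
Let $L\subset K^n$ be a lattice and $G$ a nonzero finite-dimensional invariant space of locally constant functions $L\to\F$. Suppose that subspaces $W_j\subset K^n$ and numbers $c_j\ge0$ satisfy $\sum_jc_j\dim W_j=n$ and
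\begin{equation}\label{stable}
\sum_jc_j\dim(\overline W_j\cap U)\le\dim U\quad\text{for all subspaces }U\subset L/\varpi L.
\end{equation}
Then, for any tiles $S_j\subset L$ of type $(L,W_j)$,
\[ \dim G\le\prod_j\dim(G^n|_{S_j})^{c_j}. \]
\end{proposition}

\begin{proof}[Proof of Lemma \ref{vis}]
After a dilation and a rescaling of $\psi$, one may assume that $e=0$ and $\int\psi=1$. Let $\mathcal B$ be the set of unit balls in $X$, let $\psi_B$ be the value of $\psi$ on $B$, and take $G_{B,D}$ from Proposition \ref{global}. It suffices to find norms $N_B$ with $\det N_B=\psi_B/n!$ for which the left side of \eqref{viseq} is at most $n^k\deg Z/k!$, since one can then multiply each norm by $(n!)^{1/n}$.

\emph{Step 1: densities.} Fix a nonprincipal ultrafilter on the positive integers, and write $\lim_D$ for limits along it. For a lattice $L\subset\OO^n$ and a subspace $W$ of dimension $k\in\{1,\ldots,n-1\}$, let $d_{B,D}(L,W)$ be the least value of $\dim(G_{B,D}^n|_S)$ over tiles $S\subset B$ of type $(L,W)$. Set
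\[ \rho_B(L,W):=\frac{\lim_DD^{-k}d_{B,D}(L,W)}{|W\cap L|}. \]
By \eqref{small}, if $Z$ has dimension $k$ and $Z(K)$ contains finitely many disjoint tiles, the $i$-th being of type $(L_i,W_i)$ and contained in $B_i$, with $\dim W_i=k$, then
\begin{equation}\label{packing}
\sum_i\rho_{B_i}(L_i,W_i)\,|W_i\cap L_i|\le\frac{n^k}{k!}\deg Z.
\end{equation}
Tiling $(x+W)\cap B$, for some $x\in B$, by translates of $W\cap L$ shows that $\rho_B(L,W)\le n^k/k!$. Hence
\[ \theta_B(W):=\sup_L\limsup_{e\to\infty}\rho_B(\varpi^eL,W) \]
is finite, the supremum being over all lattices in $K^n$.

\emph{Step 2: choice of the norm.} Fix $B$ and put $\mu:=\psi_B/n!$. The claim is that some norm $N_B$ satisfies
\begin{equation}\label{minorant}
\det N_B=\mu,\qquad J_{N_B}(W)\le\theta_B(W)\quad\text{whenever }0<\dim W<n.
\end{equation}
Take $\epsilon>0$ and finitely many proper nonzero subspaces $W_1,\ldots,W_m$, of dimensions $k_j$, including the coordinate axes. Define
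\[ u_j(N):=\log J_N(W_j)-\frac{k_j}n\log\det N,\qquad b_j:=\log(\theta_B(W_j)+\epsilon)-\frac{k_j}n\log\mu. \]
The vector $u(N)$ does not change when $N$ is rescaled. By Proposition \ref{norms}(a), the set $\mathcal C:=\bigcup_N\big(u(N)+[0,\infty)^m\big)$ is convex. By Proposition \ref{norms}(c) and the finite intersection property, \eqref{minorant} will follow if $b$ always belongs to the closure of $\mathcal C$.

Suppose it does not. Separation gives $c\in[0,\infty)^m$, which may be normalized by $\sum c_jk_j=n$, such that $c\cdot u(N)>c\cdot b$ for every norm $N$. In particular, every lattice $L$ satisfies
\begin{equation}\label{separated}
F(L):=\log|L|-\sum_jc_j\log|W_j\cap L|>c\cdot b.
\end{equation}
If $L'\subset L$ is the preimage of a subspace $U\subset L/\varpi L$, then
\[ F(L')-F(L)=\Big(\dim U-\sum_jc_j\dim(\overline W_j\cap U)\Big)\log q. \]
The right side has only finitely many possible values, and $F$ is bounded below. Thus for some $L$ none of these differences is negative, which means that $L$ satisfies \eqref{stable}. So does $L_e:=\varpi^eL$, and $F(L_e)=F(L)$.

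Let $e$ be so large that $L_e\subset\OO^n$. The ball $B$ is a union of $|L_e|^{-1}$ cosets of $L_e$, and by invariance the restrictions of $G_{B,D}$ to these cosets all have the same dimension. Tiles may also be translated within $B$ without changing the dimension of a restriction. Hence \eqref{big} and Proposition \ref{local} give
\[ \mu D^n\le\dim G_{B,D}\le|L_e|^{-1}\prod_jd_{B,D}(L_e,W_j)^{c_j}. \]
Dividing by $D^n$ and taking $\lim_D$ yields $\mu\le\exp(-F(L))\prod_j\rho_B(L_e,W_j)^{c_j}$. For large $e$, one has $\rho_B(L_e,W_j)\le\theta_B(W_j)+\epsilon$ for all $j$. Therefore $F(L)\le c\cdot b$, contradicting \eqref{separated}.

\emph{Step 3: integration over $Z$.} Fix $0<\epsilon<1$. Let $z\in B$ be a smooth $K$-point of $Z$, and put $W:=T_zZ$. By \eqref{minorant} there is a lattice $L$ such that
\begin{equation}\label{goodscale}
\rho_B(\varpi^eL,W)\ge(1-\epsilon)J_{N_B}(W)\quad\text{for infinitely many }e\ge0.
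\end{equation}
Near $z$, the set $Z(K)$ is parametrized by $w\mapsto z+w+\varphi(w)$, where $w\in W$ and $\varphi$ is analytic with $\varphi(0)=0$ and $D\varphi(0)=0$. The Lipschitz constant of $\varphi$, in any fixed norm, tends to zero on shrinking neighborhoods of $0$. Also, sufficiently small perturbations of a nonzero $k$-vector do not change its ultrametric norm. Thus, for large $e_0$, the ball $\Delta:=z+\varpi^{e_0}\OO^n\subset B$ has the following properties:
\begin{itemize}
\item $Z(K)\cap\Delta$ is the image of $W\cap\varpi^{e_0}\OO^n$, and $\sigma$ corresponds to Haar measure on $W$;
\item $J_{N_B}(T_xZ)=J_{N_B}(W)$ on $Z(K)\cap\Delta$;
\item $\varphi$ has Lipschitz constant at most $1/q$ for $N_L$ on $W\cap\varpi^{e_0}\OO^n$.
\end{itemize}
Choose a large $e$ as in \eqref{goodscale}. The cosets of $W\cap\varpi^eL$ partition $Z(K)\cap\Delta$ into tiles of type $(\varpi^eL,W)$, and
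\[ (1-\epsilon)\int_{Z\cap\Delta}J_{N_B}(T_xZ)\,d\sigma\le\sum_{\text{tiles}}\rho_B(\varpi^eL,W)\,|W\cap\varpi^eL|. \]
Any two balls are nested or disjoint, so each compact set of smooth points of $Z$ in $X$ is covered by finitely many disjoint balls $\Delta$ of this kind. Summing and applying \eqref{packing} bounds the integral over that compact set by $(1-\epsilon)^{-1}n^k\deg Z/k!$. Exhausting the smooth points and letting $\epsilon\to0$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{global}]
Let $V$ be the space of polynomials over $K$ in $n$ variables of degree at most $D$, with a fixed Haar measure. For $h\in\Z^{\mathcal B}$, put
\[ \Lambda_h:=\{P\in V:P(B)\subset\varpi^{h_B}\OO\text{ for all }B\in\mathcal B\}. \]
The supremum of $|P|$ over any ball is a norm on $V$, so $\Lambda_h$ is a lattice. Consider
\[ \Theta(h):=\log_q|\Lambda_h|+\dim V\sum_B\psi_Bh_B. \]
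Adding the same integer to every $h_B$ does not change $\Theta$. The condition on a ball where $h_B$ is largest gives $\log_q|\Lambda_h|\le C-\dim V\max_Bh_B$, with $C$ independent of $h$. Since all $\psi_B$ are positive, $\Theta$ attains a maximum. Fix a maximizer $h$ and define
\[ G_{B,D}:=\{\varpi^{-h_B}P|_B\bmod\varpi:P\in\Lambda_h\}. \]
These functions are locally constant. Translation by $\OO^n$ preserves every unit ball and hence $\Lambda_h$, so $G_{B,D}$ is invariant. If $h'$ is obtained from $h$ by increasing $h_B$ by one, then $G_{B,D}\cong\Lambda_h/\Lambda_{h'}$. The inequality $\Theta(h')\le\Theta(h)$ now reads
\[ \dim G_{B,D}=\log_q|\Lambda_h|-\log_q|\Lambda_{h'}|\ge\psi_B\dim V, \]
which proves \eqref{big}.

For \eqref{small}, recall that polynomials are uniformly dense in the continuous $K$-valued functions on a compact subset of $K^n$. (The one-variable case is in \cite{Ka}, and the general case follows by taking products of indicators of balls.) So there are polynomials $R_i$ such that $R_i-\chi_{S_i}$ takes values in $\varpi\OO$ on $\bigcup_lS_l$. Their degrees are at most some $D_0$ independent of $D$.

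Each element of a basis of $G^s_{B_i,D}|_{S_i}$ is the reduction of $\varpi^{-sh_{B_i}}P_{i,a}$, where $P_{i,a}$ is an $\OO$-linear combination of $s$-fold products from $\Lambda_h$. In particular $P_{i,a}(B)\subset\varpi^{sh_B}\OO$ for every $B\in\mathcal B$. The polynomials $R_iP_{i,a}$ are linearly independent on $Z$. Indeed, a nontrivial relation can be scaled so that its coefficients lie in $\OO$ and one of them, with first index $i$, is a unit. Restrict this relation to $S_i$, divide by $\varpi^{sh_{B_i}}$, and reduce modulo $\varpi$. The terms with first index different from $i$ vanish, leaving a nontrivial relation among the chosen basis elements.

The sum in \eqref{small} is therefore at most the value at $sD+D_0$ of the Hilbert function of $Z$, which is $(sD)^k\deg Z/k!+O(D^{k-1})$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{local}]
The first step replaces $G$ by a space of leading terms, on which tiles cannot be distinguished from subspaces. The second constructs a flag adapted to that space.

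\emph{Step 1: leading terms.} Put $E:=L/\varpi L$, and choose $\ell$ so that all functions in $G$ factor through $L/\varpi^\ell L$. A section $\eta:E\to L$ gives digit expansions $x\equiv\sum_{i<\ell}\varpi^i\eta(x_i)$, which identify $L/\varpi^\ell L$ with $E^\ell$ as a set. If $x-x'\in\varpi^iL$, then $x$ and $x'$ have the same digits below the $i$-th, and
\begin{equation}\label{digits}
x_i-x_i'=\varpi^{-i}(x-x')\bmod\varpi L.
\end{equation}

Choose $\F_p$-linear coordinates on each digit. Every function $E^\ell\to\F$ is uniquely a polynomial in these coordinates with all exponents less than $p$. A monomial has multidegree $\alpha=(\alpha_0,\ldots,\alpha_{\ell-1})$ if its total degree in the $i$-th digit is $\alpha_i$. Order $\Z^\ell$ lexicographically, with higher digits more significant. The associated graded algebra is the truncated polynomial algebra $\mathcal R(E)$ in the same coordinates, in which the $p$-th power of each coordinate is zero. For $g\ne0$, let $\ini g\in\mathcal R(E)$ be its component of highest multidegree. For a space of functions, $\ini$ denotes the span of the leading terms of its nonzero elements; this operation preserves dimension.

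Put $H:=\ini G$. For an $\F$-subspace $U\subset E$, write $H|_U$ for the image of $H$ under restriction of every digit to $U$. Two facts will be proved:
\begin{enumerate}
\item[(i)] $H$ is stable under all partial derivatives;
\item[(ii)] $\dim(G^n|_S)\ge\dim(H^n|_{\overline W})$ for every tile $S\subset L$ of type $(L,W)$.
\end{enumerate}
Both use the following observation. Substitute $x_i+\phi_i(x_0,\ldots,x_{i-1})$ for each $x_i$ in a monomial of multidegree $\alpha$, with arbitrary functions $\phi_i$, and expand. Consider a term in which $l$ is the highest digit where a factor has been taken from $\phi_l$. Its degree in the $l$-th digit is less than $\alpha_l$, and its degrees in higher digits have not increased. It is therefore lower than every vector agreeing with $\alpha$ in the positions $\ge l$.

By \eqref{digits}, translation by $\varpi^i\eta(v)$ is such a substitution, with $\phi_l=0$ for $l<i$ and $\phi_i=v$. Let $\alpha^-$ be $\alpha$ with its $i$-th entry lowered by one. If $g$ has highest multidegree $\alpha$, the observation shows that the difference between its translate and $g$ has no terms above $\alpha^-$. The component in multidegree $\alpha^-$ is the derivative of $\ini g$ in the direction $v$ of the $i$-th digit. This difference belongs to $G$, which proves (i).

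For (ii), invariance allows one to take $a=0$ in the definition of the tile. Expand $w\in W\cap L$ in digits $w_i\in\overline W$. By \eqref{digits} and the Lipschitz bound, the $i$-th digit of $w+\varphi(w)$ is $w_i$ plus a function of $w_0,\ldots,w_{i-1}$. So the leading term of $g(w+\varphi(w))$ is $(\ini g)|_{\overline W}$ whenever the latter is nonzero. Hence $\dim(G^n|_S)\ge\dim\big((\ini G^n)|_{\overline W}\big)$. A product of leading terms is either zero or the leading term of the product, so $H^n\subset\ini G^n$. This proves (ii).

\emph{Step 2: the flag.} For an $\F$-subspace $U\subset E$, let $H^U$ consist of the elements of $H$ killed by the derivatives along $U$ in every digit. It is a derivative-stable subspace of $\mathcal R(E/U)\subset\mathcal R(E)$. Repeated differentiation of a nonzero element shows that $1\in H$, so $1\in H^U$. Moreover, $H^E=\F$.

Start with $U_0:=0$. Given $U_{i-1}\ne E$, put $H_i:=H^{U_{i-1}}$ and
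\[ \lambda_i:=\min_{0\ne Y\subset E/U_{i-1}}\frac{\log\dim(H_i|_Y)}{\dim Y}, \]
where $Y$ ranges over $\F$-subspaces. Let $U_i$ be a maximal subspace strictly containing $U_{i-1}$ for which
\begin{equation}\label{flag}
\log\dim H^{U_{i-1}}\le\lambda_i\dim(U_i/U_{i-1})+\log\dim H^{U_i}.
\end{equation}
Such subspaces exist, by Proposition \ref{app}(a) applied to a minimizing $Y$. The process ends with $U_s=E$ for some $s\le n$. Moreover $\lambda_{i+1}>\lambda_i$: otherwise, adding \eqref{flag} for $i$ and $i+1$ would contradict the maximality of $U_i$.

For a subspace $Y\subset E$, define
\begin{align*}
\lambda(Y)&:=\sum_{i=1}^s\lambda_i\dim\frac{Y\cap U_i}{Y\cap U_{i-1}}\\
&=\lambda_s\dim Y-\sum_{i<s}(\lambda_{i+1}-\lambda_i)\dim(Y\cap U_i).
\end{align*}
Summing \eqref{flag} gives $\log\dim G\le\lambda(E)$. Since $H_1\cdots H_s\subset H^n$ and $H_{i+1}\cdots H_s\subset\mathcal R(E/U_i)$, repeated use of Proposition \ref{app}(b) gives
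\[ \log\dim(H^n|_Y)\ge\sum_{i=1}^s\log\dim(H_i|_{Y\cap U_i})\ge\lambda(Y). \]
Finally, \eqref{stable} and the second formula for $\lambda$ show that $\sum_jc_j\lambda(\overline W_j)\ge\lambda(E)$. Together with (ii), these three inequalities prove the proposition.
\end{proof}

\section{The Kakeya inequalities}\label{sec3}
\subsection{Proof of Theorem \ref{thm1}: tubes}

For lines, it is more efficient to use the spaces $G_{B,D}$ directly. They give the following dual form of the theorem.

\begin{proposition}\label{weights}
Let $\T$ be a finite family of tubes, and let $(\psi_B)$ be a finitely supported probability distribution on the unit balls. There are numbers $s(B,T)\ge0$, defined for $B\subset T\in\T$, such that $\sum_{B\subset T}s(B,T)\le1$ for every $T$ and
\[ \psi_B\,|\det(v_{T_1},\ldots,v_{T_n})|\le n!\prod_{j=1}^ns(B,T_j)\quad\text{whenever }B\subset T_1\cap\cdots\cap T_n. \]
\end{proposition}

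\begin{proof}
Set $s(B,T):=0$ when $\psi_B=0$, and apply Proposition \ref{global} to the remaining balls. If $B\subset T$, the axis of $T$ meets $B$ in a coset of $\OO v_T$. Let $d_D(B,T)$ be the dimension of the restriction of $G_{B,D}$ to this coset. By \eqref{small} with $s=k=1$, one may pass to a subsequence along which each $d_D(B,T)/D$ converges to a limit $s(B,T)$, and $\sum_Bs(B,T)\le1$.

Identify $B$ with $\OO^n$ by a translation, and write $G:=G_{B,D}$. For $S\subset\OO^n$, the number $\dim(G|_S)$ is the dimension of the span of the evaluation functionals $\delta_x\in G^*$ with $x\in S$. By invariance, a linear relation among evaluations remains valid when all its points are translated by the same vector. Hence, if $\{\delta_{x_a}\}$ and $\{\delta_{y_b}\}$ are bases of the spans belonging to $S$ and $S'$, then the $\delta_{x_a+y_b}$ span the one belonging to $S+S'$. Thus
\[ \dim(G|_{S+S'})\le\dim(G|_S)\dim(G|_{S'}). \]
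If $\delta:=|\det(v_{T_1},\ldots,v_{T_n})|$ is nonzero, then $\OO^n$ is a union of $\delta^{-1}$ cosets of $\sum_j\OO v_{T_j}$. Therefore $\delta\dim G\le\prod_jd_D(B,T_j)$. Use \eqref{big}, divide by $D^n$, and pass to the limit.
\end{proof}

\begin{proof}[Proof of \eqref{kakeya} and \eqref{joints}]
Let $w_B$ be the value on $B$ of the sum inside the integral in \eqref{kakeya}. Take any nonempty finite set of balls on which $w_B>0$. On this set put
\[ \Psi:=\sum_Bw_B^{1/(n-1)},\qquad\psi_B:=w_B^{1/(n-1)}/\Psi. \]
Apply Proposition \ref{weights} to the union of the families. Summing over $n$-tuples and using H\"older's inequality gives
\[ \Psi^{\frac{n-1}n}=\sum_B(\psi_Bw_B)^{\frac1n}\le\sum_B\Big(n!\prod_{j=1}^n\sum_{T\in\T_j,\,T\supset B}s(B,T)\Big)^{\frac1n}\le\Big(n!\prod_{j=1}^n\#\T_j\Big)^{\frac1n}. \]
This proves \eqref{kakeya}. For \eqref{joints}, let $w_B$ be the maximum instead, and define $\Psi$ and $\psi_B$ in the same way. Tubes attaining a nonzero maximum are distinct, so the arithmetic--geometric mean inequality gives
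\[ (\psi_Bw_B)^{1/n}\le\frac{(n!)^{1/n}}n\sum_{T\supset B}s(B,T). \]
Summing over $B$ proves \eqref{joints}. The optimality of its constant is shown in Section \ref{sec5}.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}: varieties}

\begin{proof}[Proof of \eqref{kbl} and \eqref{zhangform}]
The scaling condition says that $\sum_jr_jk_j=n(r-1)$. Choose finitely many unit balls and positive numbers $\psi_B$ no larger than the corresponding terms on the left side of \eqref{kbl}. Put $\Psi:=\sum\psi_B$, let $N_B$ be the norms given by Lemma \ref{vis}, and set
\[ I_j(B):=\int_{Z_j\cap B}J_{N_B}(T_zZ_j)\,d\sigma(z). \]
The norm $\psi_B^{-1/n}N_B$ has determinant one, so $\psi_B\le\psi_B^{-(r-1)}\prod_jI_j(B)^{r_j}$. H\"older's inequality and \eqref{viseq} give
\[ \Psi\le\sum_B\prod_jI_j(B)^{r_j/r}\le\prod_j\big(A_{k_j}\deg Z_j\,\Psi^{k_j/n}\big)^{r_j/r}=\Psi^{1-1/r}\prod_j(A_{k_j}\deg Z_j)^{r_j/r}. \]
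This proves \eqref{kbl}. Next, by \eqref{basic} and \eqref{beta}, the inequality
\begin{equation}\label{betabound}
\beta(W_1,\ldots,W_m)\le(\det N)^{1-r}\prod_jJ_N(W_j)^{r_j}
\end{equation}
holds when $N$ is the norm of a lattice. Proposition \ref{norms}(b) extends it to every norm. If all $r_j=1/\tau$, raising \eqref{betabound} to the power $\tau$ and integrating shows that each term of \eqref{zhangform} is at most the corresponding term of \eqref{kbl}.
\end{proof}

\section{Applications}\label{sec4}
\subsection{Lines modulo an integer}

Let $M\ge2$ be an integer with $\omega(M)$ distinct prime factors. A line in $(\Z/M\Z)^n$ is specified by vectors $z_T,v_T\in\Z^n$, with $v_T$ nonzero modulo every prime dividing $M$. It consists of the classes of $z_T+tv_T$ for $t\in\Z$. Put
\[ \delta_M(T_1,\ldots,T_n):=\prod_{p\mid M}|\det(v_{T_1},\ldots,v_{T_n})|_p. \]
This weight equals one when the directions form a basis of $(\Z/M\Z)^n$.

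\begin{corollary}\label{modM}
For any finite families $\T_1,\ldots,\T_n$ of lines in $(\Z/M\Z)^n$,
\[ \sum_x\Bigg(\sum_{\substack{T_1\in\T_1,\ldots,T_n\in\T_n\\ x\in T_1\cap\cdots\cap T_n}}\delta_M(T_1,\ldots,T_n)\Bigg)^{\frac1{n-1}}\le\Bigg((n!)^{\omega(M)}\prod_{j=1}^n\#\T_j\Bigg)^{\frac1{n-1}}. \]
\end{corollary}

\begin{proof}
By the argument for \eqref{kakeya}, it suffices to prove the analogue of Proposition \ref{weights}, with points in place of balls, with weight $\delta_M$, and with constant $(n!)^{\omega(M)}$. For $M=p^e$ this is the proposition for $K=\Q_p$, after identifying $x$ with the ball $p^{-e}x+\Z_p^n$.

Suppose the analogue holds for coprime $M_1$ and $M_2$. By the Chinese remainder theorem, points modulo $M_1M_2$ are pairs $(x_1,x_2)$, each line is the product of its two reductions, and $\delta_{M_1M_2}=\delta_{M_1}\delta_{M_2}$. Write the given distribution as $\psi_1(x_1)\psi_2^{x_1}(x_2)$, a marginal times a conditional distribution. If $s_1$ and $s_2^{x_1}$ are weights for these distributions, then $s_1(x_1,T)s_2^{x_1}(x_2,T)$ has both required properties.
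\end{proof}

\subsection{A global Brascamp--Lieb inequality for polynomial maps}

Johnsrude \cite{Jo} proved a nonlinear Brascamp--Lieb inequality over $K$ for $C^1$ maps on sufficiently small balls. For polynomial maps, Lemma \ref{vis} gives a global inequality which allows the derivatives to degenerate. It is the counterpart of Duncan's real theorem \cite{Du}.

\begin{corollary}
Let $P_j:K^n\to K^{n_j}$ be polynomial maps with nonconstant components and $1\le n_j<n$. Let $d_j$ be the product of the degrees of the components of $P_j$, and let $r_j>0$ satisfy $\sum_jr_jn_j=n$. Set
\[ \beta_P(x):=\inf_L|L|^{-1}\prod_j|DP_j(x)L|^{r_j}, \]
which is at least the reciprocal of the Brascamp--Lieb constant of the linear maps $DP_j(x)$. Then all nonnegative Borel functions $f_j$ satisfy
\[ \int_{K^n}\beta_P(x)\prod_jf_j(P_j(x))^{r_j}\,dx\le\prod_j\Big(A_{n-n_j}\,d_j\int f_j\Big)^{r_j}. \]
\end{corollary}

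\begin{proof}
Let $\kappa_j(x)$ be the largest absolute value of a maximal minor of $DP_j(x)$. The function $\beta_P$ vanishes unless every $\kappa_j$ is positive. Where they are all positive, $W_j:=\ker DP_j(x)$ satisfies $|DP_j(x)L|=\kappa_j(x)|L|/|W_j\cap L|$, so $\beta_P=\beta(W_1,\ldots,W_m)\prod_j\kappa_j^{r_j}$.

On $\{\kappa_j>0\}$ one has the coarea formula $\kappa_j\,dx=d\sigma\,dy$, where $y=P_j(x)$ and $\sigma$ is the measure on the fiber. To verify it, locally replace the variables of a largest minor by $y$. By Cramer's rule the fibers are graphs over the remaining variables with derivative of norm at most one, so $\sigma$ is Haar measure in those variables. By B\'ezout's inequality, the points of a fiber at which $\kappa_j>0$ are smooth points of a variety of dimension $n-n_j$ and degree at most $d_j$.

Let $g$ be the integrand on the left side of the desired inequality, and let $C$ be its right side. For $\psi$ and $N_x$ as in Lemma \ref{vis}, it follows from \eqref{betabound}, H\"older's inequality, and the coarea formula that
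\[ \int g^{\frac1r}\psi^{1-\frac1r}\le\prod_j\Big(\int_{X\cap\{\kappa_j>0\}}f_j(P_j)\,J_{N_x}(W_j)\,\kappa_j\,dx\Big)^{\frac{r_j}r}\le C^{\frac1r}\Big(\int\psi\Big)^{1-\frac1r}. \]
Here $r>1$. Since compactly supported locally constant functions are dense in $L^{r/(r-1)}$, Fatou's lemma and duality give $\int g\le C$.
\end{proof}

\section{Proof of Theorem \ref{thm1}: optimality of the constant}\label{sec5}

The example is the usual configuration of hyperplanes in general position. Let $n\le t\le q$, and choose $a_1,\ldots,a_t\in\OO$ distinct modulo $\varpi$. Identify $K^n$ with the monic polynomials of degree $n$ in one variable $\xi$, and consider the hyperplanes of polynomials vanishing at $a_i$. Any $n-1$ of them meet in a line, and any $n$ of them meet in a point of $\OO^n$. These $\binom tn$ points are distinct modulo $\varpi$.

The $n$ lines through the point indexed by a set $I$ have directions $\prod_{l\in I\setminus\{i\}}(\xi-a_l)$, for $i\in I$. These are independent modulo $\varpi$, as one sees by evaluating at the $a_i$. Dilate the configuration by $\varpi^{-1}$, and let $\T$ consist of the $\binom t{n-1}$ tubes around its lines. The left side of \eqref{joints} is at least $\binom tn$, and
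\[ \lim_{t\to\infty}\frac{\binom tn^{n-1}}{\binom t{n-1}^n}=\frac{n!}{n^n}. \]
Since $q$ can be arbitrarily large, this completes the proof of Theorem \ref{thm1}.

Taking $\T_1=\cdots=\T_n=\T$ shows that the best constant which can replace $n!$ in \eqref{kakeya} for all $K$ is at least $(n!)^2/n^n$. We do not determine that constant, and we make no claim that the constants $A_k$ are optimal. For $n\ge3$ the lower bound exceeds one, so a fixed $t$ gives a ratio $c_n>1$ modulo every prime $p\ge t$. Products of these examples show that, for squarefree $M$ with all prime factors at least $t$, the factor $(n!)^{\omega(M)}$ in Corollary \ref{modM} cannot be replaced by anything smaller than $c_n^{\omega(M)}$.

\section{Appendix}

Recall that $\mathcal R(E)$ is the polynomial algebra over $\F$ in $\F_p$-linear coordinates on $E^\ell$, modulo the $p$-th powers of those coordinates. It does not depend on the choice of coordinates. For a subspace $U\subset E$, choose coordinates $(y,z)$ such that $U^\ell=\{z=0\}$. Restriction to $U$ sets $z=0$. Because all exponents are less than $p$, the elements killed by every $\partial_y$ are exactly the polynomials in $z$, and these form $\mathcal R(E/U)$.

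\begin{proposition}\label{app}
Let $U$ and $Y$ be subspaces of $E$, and let $H$ be a subspace of $\mathcal R(E)$.
\begin{enumerate}
\item[(a)] If $H$ is stable under all partial derivatives, then $\dim H\le\dim(H|_U)\dim H^U$.
\item[(b)] If $H'\subset\mathcal R(E/U)$, then $\dim\big((HH')|_Y\big)\ge\dim(H|_{Y\cap U})\dim(H'|_Y)$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (a), assume $H\ne0$, and let $\mathcal D$ be the algebra generated by the $\partial_y$. It is a truncated polynomial algebra, and $(Q,f)\mapsto(Qf)(0)$ is a perfect pairing between $\mathcal D$ and $\mathcal R(U)$. An element of $\mathcal R(E)$ is zero if all its derivatives vanish at the origin. Since $H$ is derivative-stable, $Q\in\mathcal D$ therefore kills $H$ exactly when it pairs to zero with $H|_U$. Thus the image $\mathcal A$ of $\mathcal D$ in the endomorphisms of $H$ is a commutative local algebra of dimension $\dim(H|_U)$.

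The space $H^U$ is the subspace of $H$ killed by the maximal ideal $\mathfrak m$ of $\mathcal A$, so it is dual to $H^*/\mathfrak mH^*$. By Nakayama's lemma, $H^*$ is generated over $\mathcal A$ by $\dim H^U$ elements. This proves (a).

For (b), work in $\mathcal R(Y)$, with coordinates $(y,z)$ such that $(Y\cap U)^\ell=\{z=0\}$. The elements of $H'|_Y$ depend only on $z$. Choose $f_a\in H|_Y$ so that the $f_a(y,0)$ form a basis of $H|_{Y\cap U}$. Choose a basis $g_b$ of $H'|_Y$ whose homogeneous parts $g_b^0$ of lowest degree are linearly independent. The part of $f_ag_b$ of lowest degree in $z$ is $f_a(y,0)g_b^0(z)$. These parts are linearly independent, because $\mathcal R(Y)$ is the tensor product of the algebras in $y$ and in $z$. Hence the products $f_ag_b$ are linearly independent as well.
\end{proof}

\end{document}
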